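\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ir}{\int_{\RR^3}}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ua}{\underline a}
\newcommand{\tu}{\tilde u}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}~~}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

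\begin{document}

\title{Singular limit, uniqueness and non-uniqueness\\
for Cahn-Hilliard models with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Cahn-Hilliard equations of sixth and fourth order in three space dimensions, with a singular potential and a positive gradient energy coefficient $a$ depending on the concentration. Schimperna and Paw\l ow proved that the sixth order model converges to the fourth order one if $a$ is concave, and that the latter has a unique weak solution under a concavity condition on $1/a$. We first prove the convergence for every $a$. Still for every $a$, we then obtain uniqueness for the viscous fourth order model and the energy equality for the nonviscous one. Finally, we show that uniqueness is false for the nonviscous model: for a set of smooth coefficients which is dense in the uniform norm, there are two weak solutions with the same initial datum, both satisfying the energy equality. All the results cover the logarithmic potential.
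\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K35, 35K59, 35A02, 35B25, 35C06.

\section{Introduction}

Let $\Omega\subset\RR^3$ be a smooth, bounded and connected open set, and let $T>0$. We study in $Q:=(0,T)\times\Omega$ the parabolic system
\begin{align}
 &u_t-\Delta w=0,\label{CH1}\\
 &w=\delta\Delta^2u-a(u)\Delta u-\frac{a'(u)}2|\nabla u|^2+f(u)+\eps u_t,\label{CH2}
\end{align}
with the conditions
\begin{equation}\label{BC}
 u|_{t=0}=u_0\ \text{ in }\Omega,\qquad
 \dn u=\dn w=\delta\dn\Delta u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\delta,\eps\ge0$, the function $a$ is strictly positive, and $f=F'$, where the potential $F$ confines $u$ to $[-1,1]$. The main example is
\begin{equation}\label{log}
 F(r)=(1-r)\log(1-r)+(1+r)\log(1+r)-\frac\lambda2r^2,\qquad\lambda\ge0 .
\end{equation}
The system is a mass preserving gradient flow of the energy
\[
 \cE_\delta(u)=\io\Big(\frac\delta2|\Delta u|^2+\frac{a(u)}2|\nabla u|^2+F(u)\Big).
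\]
For $\delta>0$ it describes oil-water-surfactant mixtures, where one takes $a(u)=g_0+g_2u^2$ with $g_2>0$ (see \cite{PZ}). For $\delta=0$ it is a Cahn-Hilliard equation with nonlinear diffusion, called {\sl viscous} if $\eps>0$.

The analysis of \eqref{CH1}-\eqref{BC} with a singular potential was started by Schimperna and Paw\l ow \cite{SP}. They proved existence and uniqueness of weak solutions for $\delta>0$ and existence for $\delta=0$. Three of their results carry a restriction. The limit $\delta\searrow0$ is taken in \cite[Thm.~4.2]{SP} only for {\sl concave} $a$, which excludes the above quadratic coefficient. Uniqueness for $\delta=0$ is obtained in \cite[Thm.~6.1]{SP} only if $(1/a)''\le0$, with strict inequality when $\eps=0$; this makes the gradient part of the energy convex. The energy equality for $\delta=0$ is proved only for $\eps>0$, and the case $\eps=0$ is posed as a question in \cite[Remark~6.4]{SP}.

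The closest subsequent work is due to Conti, Gatti, Giorgini and Schimperna \cite{CGGS}, who treat $\delta=\eps=0$ with general $a$ and a variable mobility. They prove uniqueness and the energy equality in {\sl two} dimensions. In three dimensions they construct unique strong solutions for regular data, locally in time or near minimizers of the energy, and leave uniqueness of weak solutions undecided. Singular coefficients are considered in \cite{SP2,CGR}, and \cite{CGR} contains a recent survey. As far as we know, none of the three restrictions has been removed in three dimensions. Our aim is to decide, for each of them, whether it can be removed.

First, we take the limit $\delta\searrow0$ for arbitrary $a$ (Theorem~\ref{th:limit}), with all the convergence properties known in the concave case. The proof starts from the observation that the elliptic operator in \eqref{CH2} can be written as a cooperative system of second order. This provides a family of subsolutions. From them we derive an $H^2$-estimate independent of $\delta$, by means of Widman's hole-filling device \cite{Wi} and of a pointwise interpolation in the manner of Hedberg \cite{He}.

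Second, we prove that the viscous fourth order problem has a unique weak solution for arbitrary $a$ (Theorem~\ref{th:visc}). We combine a weighted $L^1$-estimate, which controls the singular term, with an estimate in a dual norm of the kind used for filtration equations (cf.~\cite{BC}).

Third, we prove that every weak solution of the nonviscous fourth order problem satisfies the energy equality (Theorem~\ref{th:energy}).

Finally, we show that for $\delta=\eps=0$ uniqueness {\sl fails} in general (Theorem~\ref{th:non}). Every admissible coefficient, for instance $a\equiv1$, is a uniform limit of smooth coefficients for which it fails. Hence the uniqueness theorem of \cite{CGGS} does not extend to three dimensions. The initial datum is homogeneous of degree zero near a point, which is compatible with finite energy in dimension three but not in dimension two. Since the biharmonic heat flow has no maximum principle, the self-similar solution issuing from such a datum can exceed the supremum of the datum. We modify $a$ slightly above the maximum of this solution. The solution is unaffected, but a second one appears, which carries a small stable nucleus near the maximum point.

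The use of several self-similar solutions to disprove uniqueness is well known for the harmonic map flow \cite{GR,GGM}. Their localization to finite energy solutions goes back to \cite{JS} for the Navier-Stokes system; see \cite{ABC} for bounded domains. We stress that our coefficients are built for the purpose. We do not decide nonviscous uniqueness for a prescribed polynomial $a$ outside the range of \cite{SP}, nor for smooth initial data.

Section~\ref{sec:tools} contains the assumptions and some tools. The four theorems are stated and proved, in the above order, in Sections~\ref{sec:limit}--\ref{sec:non}.

\section{Notation and auxiliary results}\label{sec:tools}

We set $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=\{v\in H^2(\Omega):\dn v=0\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $H$, $\|\cdot\|_p$ for the $L^p$-norm, $\langle\cdot,\cdot\rangle$ for the duality between $V'$ and $V$, and $v_\Omega$ for the mean value. The operator $-\Delta$ with Neumann conditions is denoted by $A$; it maps $V$ to $V'$ and $W$ to $H$. The letters $c,C$ denote positive constants that may change from line to line.

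Our standing assumptions are those of \cite{SP}:
\begin{align}
 &a\in C^2(\RR),\quad a\ge\ua>0,\quad a\text{ is constant on }(-\infty,-2]\text{ and on }[2,\infty);\label{hpa}\\
 &f\in C^1(-1,1),\quad f(0)=0,\quad f'\ge-\lambda,\quad
 \lim_{|r|\to1}f(r)r=\lim_{|r|\to1}\frac{f'(r)}{|f(r)|}=+\infty,\label{hpf}
\end{align}
with $\lambda\ge0$. Let $f_0(r):=f(r)+\lambda r$. Let $F_0\ge0$ be its primitive vanishing at $0$, extended to a lower semicontinuous convex function equal to $+\infty$ outside $[-1,1]$, and let $F(r):=F_0(r)-\lambda r^2/2$. For $v\in V$ and $\xi\in V'$, the relation $\xi\in f_{0,w}(v)$ means that $F_0(v)\in L^1(\Omega)$ and
\begin{equation}\label{subd}
 \langle\xi,z-v\rangle\le\io F_0(z)-\io F_0(v)\qquad\forall\,z\in V.
\end{equation}
If in addition $\xi\in H$, then $\xi=f_0(v)$ almost everywhere \cite[Sec.~2.1]{SP}.

As in \cite{SP}, we put $b:=\sqrt a$ and $\phi(r):=\int_0^rb$, so that
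\begin{equation}\label{calA}
 \cA(v):=-a(v)\Delta v-\frac{a'(v)}2|\nabla v|^2=-b(v)\Delta\phi(v).
\end{equation}
The map $\cA:W\to H$ is continuous. We shall use that $H^2(\Omega)$ is an algebra, and the Gagliardo-Nirenberg inequalities
\begin{equation}\label{GN}
 \|\nabla v\|_{2p}^2\le C\|v\|_\infty\|v\|_{W^{2,p}}\quad(p=2,3),\qquad
 \|\nabla v\|_6^3\le C\|v\|_\infty^2\|v\|_{H^3}.
\end{equation}
In particular, $\|\psi(v)\|_W\le C(1+\|v\|_W)$ for $\psi\in C^2(\RR)$ and $v\in W$, where $C$ depends on $\psi$ and $\|v\|_\infty$. We also recall Kato's inequality
\begin{equation}\label{Kato}
 (A\zeta,\psi\sgn\zeta)\ge(|\zeta|,A\psi)\qquad\text{for }\zeta,\psi\in W,\ \psi\ge0 .
\end{equation}

Let $P_t:=e^{-tA}$, and let $\cM v$ be the Hardy-Littlewood maximal function of the extension of $v$ by zero. The operator $\cM$ is bounded on $L^2$ and of weak type $(1,1)$. The following facts are known (cf.~\cite{Wa} for \eqref{heat2}).

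\begin{lemma}
For $v\in L^1(\Omega)$ we have, pointwise in $\Omega$,
\begin{equation}\label{heat1}
 |P_tv|\le C\cM v\quad(t>0),\qquad|\nabla P_tv|\le Ct^{-1/2}\cM v\quad(0<t\le1).
\end{equation}
For $v\in V$ and $0<t\le1$ we have
\begin{equation}\label{heat2}
 |\nabla P_tv|^2\le CP_t|\nabla v|^2,\qquad P_t(v^2)-(P_tv)^2\le CtP_t|\nabla v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Gaussian bounds for the Neumann heat kernel and its gradient \cite{EI} give \eqref{heat1}. Next, there is $k>0$ such that $\dn|\nabla z|^2\le k|\nabla z|^2$ on $\partial\Omega$ for all smooth $z$ with $\dn z=0$. Take a smooth $\chi>0$ on $\overline\Omega$ with $\dn\chi\le-k\chi$. Then $\psi:=\chi|\nabla P_tv|^2$ satisfies $\psi_t-\Delta\psi\le C\psi$ and $\dn\psi\le0$. The comparison principle yields the first inequality in \eqref{heat2}. The second follows, since its left hand side equals $2\int_0^tP_\tau|\nabla P_{t-\tau}v|^2\dd\tau$.
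\end{proof}

\section{Convergence of the 6th order model to the 4th order one}\label{sec:limit}

We use the notions of solution introduced in \cite{SP}.

\begin{definition}\label{def:sol}
Let $\eps\ge0$. Let $u\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;W)$ and $w\in L^2(0,T;V)$ satisfy $\eps u_t\in L^2(Q)$, $F(u)\in L^\infty(0,T;L^1(\Omega))$, $u(0)=u_0$ and
\begin{equation}\label{eq1}
 u_t+Aw=0\quad\text{in }V',\ \text{a.e.~in }(0,T).
\end{equation}
For $\delta>0$, we call $(u,w,\xi)$ a {\rm weak solution of the 6th order problem} if moreover $u\in L^\infty(0,T;W)\cap L^2(0,T;H^3(\Omega))$, $\xi\in L^2(0,T;V')$ and, a.e.~in $(0,T)$,
\begin{equation}\label{eq6}
 w=\delta A^2u+\cA(u)+\xi-\lambda u+\eps u_t\ \text{ in }V',\qquad\xi\in f_{0,w}(u).
\end{equation}
We call $(u,w)$ a {\rm weak solution of the 4th order problem} if instead $f_0(u)\in L^2(Q)$ and
\begin{equation}\label{eq4}
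 w=\cA(u)+f(u)+\eps u_t\quad\text{a.e.~in }Q.
\end{equation}
\end{definition}

By \cite[Thm.~5.1]{SP}, the 4th order problem has a weak solution whenever
\begin{equation}\label{hpu0}
 u_0\in V,\qquad F(u_0)\in L^1(\Omega),\qquad(u_0)_\Omega\in(-1,1).
\end{equation}
If also $u_0\in W$, the 6th order problem has exactly one weak solution \cite[Thm.~3.2]{SP}. This solution satisfies
\begin{equation}\label{en6}
 \cE_\delta(u(t))+\int_0^t\big(\|\nabla w\|^2+\eps\|u_t\|^2\big)=\cE_\delta(u_0);
\end{equation}
see the first step of the proof of \cite[Thm.~4.2]{SP}, which does not use concavity.

\begin{theorem}\label{th:limit}
Assume \eqref{hpa}-\eqref{hpf} and let $\eps\ge0$. For $\delta\in(0,1)$ let $u_{0,\delta}\in W$ satisfy
\[
 \sup_\delta\cE_\delta(u_{0,\delta})<\infty,\qquad\sup_\delta|(u_{0,\delta})_\Omega|<1,\qquad
 u_{0,\delta}\to u_0\ \text{ in }H\text{ as }\delta\searrow0,
\]
and let $(u_\delta,w_\delta,\xi_\delta)$ solve the corresponding 6th order problem. Then
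\begin{equation}\label{unif}
 \|u_\delta\|_{L^2(0,T;W)}+\delta^{1/2}\|u_\delta\|_{L^2(0,T;H^3(\Omega))}\le C,
\end{equation}
with $C$ independent of $\delta$. Every sequence $\delta\searrow0$ has a subsequence along which
\begin{align*}
 &u_\delta\to u&&\text{weakly star in }H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;W),\\
 &\eps u_\delta\to\eps u&&\text{weakly in }H^1(0,T;H),\\
 &w_\delta\to w&&\text{weakly in }L^2(0,T;V),\\
 &\xi_\delta\to f_0(u)&&\text{weakly in }L^2(0,T;V'),
\end{align*}
where $(u,w)$ is a weak solution of the 4th order problem. If $\eps>0$, the whole family converges.
\end{theorem}

The theorem rests on the following stationary estimate.

\begin{proposition}\label{pr:ell}
Let $\delta\in(0,1)$, $\mu\in H$, $u\in W\cap H^3(\Omega)$ and $\xi\in f_{0,w}(u)$ satisfy $\delta A^2u+\cA(u)+\xi=\mu$ in $V'$. Then
\begin{equation}\label{ell}
 \|Au\|^2+\delta\|\nabla Au\|^2\le C(1+\|\mu\|^2),
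\end{equation}
where $C$ depends only on $\Omega$, $a$ and $f_0$.
\end{proposition}

\subsection{The elliptic estimate}

We prove Proposition~\ref{pr:ell}. A parameter $\eta\in(0,1/2)$ will be fixed at the end. The constants $c,C$ depend only on $\Omega$ and $a$, while $C_\eta$ may depend also on $\eta$ and $f_0$.

\step{Approximation}
The function $u$ minimizes over $W$ the functional
\[
 I(v):=\frac\delta2\|Av\|^2+\frac12\|v\|^2+\io F_0(v)-(\mu-\cA(u)+u,v).
\]
Let $F_n\nearrow F_0$ be the Moreau-Yosida approximations. Then $f_n:=F_n'$ is Lipschitz and nondecreasing, $F_n(0)=f_n(0)=0$, and $|f_n|\le|f_0|$ on $(-1,1)$. Let $u_n$ minimize the functional $I_n$ obtained by replacing $F_0$ with $F_n$. The sequence $u_n$ is bounded in $W$. Lower semicontinuity and monotone convergence give $\liminf I_n(u_n)\ge I(u)$, whereas $I_n(u_n)\le I_n(u)\le I(u)$. By uniform convexity, $u_n\to u$ in $W$. Moreover, $u_n\in D(A^2)$ and
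\[
 \delta A^2u_n+\cA(u_n)+f_n(u_n)=\mu+\cA(u_n)-\cA(u)+u-u_n\to\mu\quad\text{in }H.
\]
It is thus enough to prove \eqref{ell} for these equations and large $n$. We write again $u,\mu$ for the solution and the right hand side. Since $W\subset C(\overline\Omega)$, we may assume $\|u\|_\infty\le1+\eta'$, with $\eta'\in(0,\eta]$ as small as we wish.

\step{A second order system}
Set
\[
 h(r):=\frac12\int_0^ra,\qquad s:=Au,\qquad p:=h(u)+\delta s\in W.
\]
Since $\cA(u)=-\Delta h(u)-h'(u)\Delta u$, the equation becomes
\begin{equation}\label{system}
 -\Delta u=s=\frac{p-h(u)}\delta,\qquad\Delta p=h'(u)s+f_n(u)-\mu .
\end{equation}
The quadratic term in the gradient has disappeared.

Let $I_0:=[h(-1),h(1)]$. Fix $K\ge1$ with $K\ge2\sup|h''|/(h')^2$, and $\theta>0$ with $\theta\cosh(K|I_0|)\le1/2$. For $k\in[-1+\eta,1-\eta]$ define $\Phi\in C^{1,1}(\RR)$ by
\[
 \Phi(h(k))=\Phi'(h(k))=0,\qquad
 \Phi''(r)=\begin{cases}\theta\cosh\big(K(r-h(k))\big),&r\in I_0,\\1,&r\notin I_0.\end{cases}
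\]
Then $\theta\le\Phi''\le1$, and $K|\Phi'|\le\Phi''$ within distance $1/(2K)$ from $I_0$. Hence, for small $\eta'$,
\begin{equation}\label{convex}
 (\Phi\circ h)''\ge\theta(h')^2/2\ge c\quad\text{on the range of }u.
\end{equation}
The function $\beta(r):=r-\Phi'(r)$ is nondecreasing and is constant on each side of $I_0$. We have $\beta(h(1))\le h(1)-\theta(h(1)-h(1-\eta))$, and a similar bound at $h(-1)$. So there is $r_\eta\in(0,1)$, independent of $k$, with $h(-r_\eta)\le\beta\le h(r_\eta)$. It follows that
\begin{equation}\label{pot}
 f_n(u)\big(h(u)-\beta(p)\big)\ge\frac{\ua}2F_n(u)-C_\eta .
\end{equation}
Indeed, where $u\ge r_\eta$ the left hand side is at least $\frac{\ua}2f_n(u)(u-r_\eta)\ge\frac{\ua}2(F_n(u)-F_0(r_\eta))$. The case $u\le-r_\eta$ is symmetric, and all terms are bounded by $C_\eta$ where $|u|\le r_\eta$.

We now introduce the nonnegative functions
\[
 \Theta_k:=\Phi(p)+\Phi(h(u))+\delta F_n(u)\in W,\qquad e:=|\nabla u|^2+\delta s^2+F_n(u).
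\]
Using \eqref{system} and dropping $\Phi''(p)|\nabla p|^2+\delta f_n'(u)|\nabla u|^2\ge0$, we find
\begin{align*}
 \Delta\Theta_k\ge{}&(\Phi\circ h)''(u)|\nabla u|^2+h'(u)s\big(\Phi'(p)-\Phi'(h(u))\big)\\
 &+f_n(u)\big(\Phi'(p)-\delta s\big)-\mu\Phi'(p).
\end{align*}
The second term on the right is at least $c\delta s^2$. In the third, $\Phi'(p)-\delta s=h(u)-\beta(p)$. In the fourth, $|\Phi'(p)|\le C+\delta|s|$. By \eqref{convex}, \eqref{pot} and Young's inequality,
\begin{equation}\label{subsol}
 \Delta\Theta_k\ge ce-C\Sigma,\qquad\Sigma:=C_\eta+|\mu|+\delta\mu^2,
\end{equation}
where we take $C_\eta\ge1$. Since $\Phi''\le1$, we also have
\begin{equation}\label{upper}
 \Theta_k\le C\big(|u-k|^2+\delta e\big).
\end{equation}

\step{Decay estimate}
Let $S:=\cM\Sigma\ge1$. We fix $x\in\Omega$ with $S(x)<\infty$, evaluate all functions at $x$, and put $D(t):=\int_0^tP_\tau e\dd\tau$. By \eqref{subsol} and \eqref{heat1},
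\begin{equation}\label{Dbasic}
 cD'(t)\le\ddt P_t\Theta_k+CS,\qquad\text{whence}\qquad cD(t)\le P_t\Theta_k+CtS .
\end{equation}
By \eqref{upper} and the first of these inequalities, $y(t):=P_t\Theta_0$ satisfies
\[
 y\le C+C\delta D'\le C_1(1+\delta S)+C_2\delta y'\qquad\text{for all }t>0 .
\]
If $y$ exceeded $C_1(1+\delta S)$ at some time, it would grow exponentially. As $y$ is bounded, this cannot happen, and \eqref{Dbasic} gives
\begin{equation}\label{Dbound}
 D(t)\le C\big(1+(t+\delta)S\big).
\end{equation}
Next, given $t\le1$, let $k$ be the projection of $P_tu(x)$ onto $[-1+\eta,1-\eta]$. By \eqref{heat2}, $P_t|u-k|^2\le CtD'(t)+4\eta^2$. Therefore \eqref{upper} and \eqref{Dbasic} yield
\[
 \alpha D(t)\le(t+\delta)D'(t)+\eta^2+(t+\delta)S,\qquad0<t\le1,
\]
for some $\alpha\in(0,1/2]$ depending only on $\Omega$ and $a$. We multiply by $(t+\delta)^{-\alpha-1}$, integrate up to the time $1/S-\delta$, and use \eqref{Dbound} at that time. The result is
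\begin{equation}\label{decay}
 D(t)\le C\eta^2+C\big((t+\delta)S\big)^\alpha\qquad\text{whenever }(t+\delta)S\le1 .
\end{equation}

\step{Estimate of the gradient}
Let $\vartheta:=\eta^{2/\alpha}/2$ and $G:=\{x\in\Omega:\delta S(x)\le\vartheta\}$. At $x\in G$ choose $t:=\eta/(\cM s+S/\vartheta)$. Then $D(t)\le C\eta^2$ by \eqref{decay}, so $P_{t'}|\nabla u|^2\le C\eta^2/t$ for some $t'\in(0,t)$. From $u=P_{t'}u+\int_0^{t'}P_\tau s\dd\tau$ and \eqref{heat1}-\eqref{heat2} we get $|\nabla u|\le C\eta t^{-1/2}+Ct^{1/2}\cM s$. Hence
\begin{equation}\label{good}
 |\nabla u|^2\le C\eta\,\cM s+C_\eta S\qquad\text{in }G.
\end{equation}
Put $N^2:=1+\|\mu\|^2$. The weak $(1,1)$ inequality gives
\[
 \big\|\min\{\delta\cM(\mu^2),1/\delta\}\big\|^2\le\int_0^{1/\delta}2r\,\frac{C\delta\|\mu\|^2}r\dd r\le CN^2 .
\]
Thus $\|\min\{S,1/\delta\}\|^2\le C_\eta N^2$. In particular,
\[
 \int_GS^2\le C_\eta N^2,\qquad|\Omega\setminus G|\le C_\eta\delta^2N^2 .
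\]
By H\"older's inequality, \eqref{GN} and elliptic regularity,
\[
 \int_{\Omega\setminus G}|\nabla u|^4\le|\Omega\setminus G|^{1/3}\|\nabla u\|_6^4
 \le C_\eta N^{2/3}\big(\delta+\delta\|\nabla s\|^2\big)^{2/3}.
\]
Together with \eqref{good} and Young's inequality, this gives
\begin{equation}\label{L4}
 \|\nabla u\|_4^4\le C\eta^2\big(\|s\|^2+\delta\|\nabla s\|^2\big)+C_\eta N^2 .
\end{equation}
Finally, we test the equation by $s$. Since $f_n$ is monotone, we obtain
\[
 \|s\|^2+\delta\|\nabla s\|^2\le C\|\mu\|^2+C\|\nabla u\|_4^4 .
\]
Inserting \eqref{L4} and fixing $\eta$ small, we arrive at \eqref{ell}.\qed

\subsection{Limit $\delta\searrow0$}

We prove Theorem~\ref{th:limit}. Constants are now independent of $\delta$.

\step{A priori estimates}
By \eqref{en6} and \eqref{eq1}, $u_\delta$ is bounded in $H^1(0,T;V')\cap L^\infty(0,T;V)$, and $\nabla w_\delta$, $\eps u_{\delta,t}$ are bounded in $L^2(Q)$. The mean $m_\delta$ of $u_\delta$ is constant in time, and $|u_\delta|\le1$. Testing \eqref{eq6} by $u_\delta-m_\delta$, we get
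\[
 \langle\xi_\delta,u_\delta-m_\delta\rangle\le C\big(1+\|\nabla w_\delta\|+\eps\|u_{\delta,t}\|\big).
\]
Take $z=m_\delta\pm r$ in \eqref{subd}, with $r>0$ small and independent of $\delta$. This gives $r|\langle\xi_\delta,1\rangle|\le\langle\xi_\delta,u_\delta-m_\delta\rangle+C$. Testing \eqref{eq6} by $1$, we conclude that $w_\delta$ is bounded in $L^2(0,T;V)$. Hence $\mu:=w_\delta+\lambda u_\delta-\eps u_{\delta,t}$ is bounded in $L^2(Q)$, and Proposition~\ref{pr:ell} gives \eqref{unif}.

\step{Passage to the limit}
The first three convergences of the statement hold along a subsequence. By the Aubin-Lions lemma, $u_\delta\to u$ strongly in $L^2(0,T;V)\cap C([0,T];H)$. By \eqref{GN}, $\nabla u_\delta$ is bounded in $L^4(Q)$, so that $\cA(u_\delta)\to\cA(u)$ weakly in $L^2(Q)$. Also, $\delta A^2u_\delta\to0$ in $L^2(0,T;V')$ by \eqref{unif}. Therefore $\xi_\delta$ converges weakly in $L^2(0,T;V')$ to
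\[
 \xi:=w+\lambda u-\eps u_t-\cA(u)\in L^2(Q).
\]
The strong convergence of $u_\delta$ and Fatou's lemma allow us to pass to the limit in the time-integrated form of \eqref{subd}. Thus $\xi\in f_{0,w}(u)$, and so $\xi=f_0(u)$. The bound on $F(u)$ follows from Fatou's lemma as well. The last assertion of the theorem is a consequence of Theorem~\ref{th:visc} below.\qed

\section{Uniqueness for the viscous 4th order problem}\label{sec:visc}

\begin{theorem}\label{th:visc}
Assume \eqref{hpa}-\eqref{hpf} and \eqref{hpu0}, and let $\eps>0$. Then the 4th order problem has exactly one weak solution.
\end{theorem}

\begin{proof}
Let $(u_i,w_i)$, $i=1,2$, be two solutions. By \eqref{eq1}, $w_i\in L^2(0,T;W)$. Hence
\[
 m:=1+\sum_{i=1}^2\big(\|u_i\|_W+\|u_{i,t}\|+\|f_0(u_i)\|+\|w_i\|_W\big)\in L^2(0,T).
\]
We set $\omega:=w_1-w_2$ and
\[
 v:=u_1-u_2,\quad\zeta:=\phi(u_1)-\phi(u_2),\quad y:=\int_{u_2}^{u_1}\frac{\dd r}{b(r)},\quad\xi:=f_0(u_1)-f_0(u_2).
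\]
These four functions have the same sign, and $|v|$, $|\zeta|$, $|y|$ are comparable.

The operator $J:=(I+\eps A)^{-1}$ is symmetric and preserves positivity, and $J1=1$. It is bounded from $H$ to $W\subset L^\infty(\Omega)$, hence from $L^1(\Omega)$ to $H$. Its kernel is bounded below by a positive constant, because $\Omega$ is connected. From \eqref{eq1}, \eqref{eq4} and \eqref{calA} we have
\begin{equation}\label{diff}
 \eps v_t+D+\xi=\omega=JD+J\xi,
\end{equation}
where
\[
 D:=b(u_1)A\zeta+\big(b(u_1)-b(u_2)\big)A\phi(u_2)-\lambda v .
\]
For $\psi\in W$,
\[
 |(D,\psi)|\le\|\zeta\|\,\|A(b(u_1)\psi)\|+Cm\|v\|\,\|\psi\|_\infty\le Cm\|v\|\,\|\psi\|_W .
\]
Consequently,
\begin{equation}\label{JD}
 \|JD\|\le Cm\|v\|,\qquad\|\omega\|\le Cm\|v\|+C\|\xi\|_1 .
\end{equation}

\step{First estimate}
We test \eqref{diff} by $u_1^2\sgn v$. Inequality \eqref{Kato} with $\psi=u_1^2b(u_1)$ gives $(D,u_1^2\sgn v)\ge-Cm\|v\|$. Using \eqref{JD} and $\|u_{1,t}\|\le m$, we obtain
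\begin{equation}\label{L1}
 \eps\ddt\io u_1^2|v|+\io\big(u_1^2-J(u_1^2)\big)|\xi|\le Cm\|v\| .
\end{equation}
A function in $V$ with values in $\{-1,1\}$ is constant. Since $u_1(t)\in V$ has mean in $(-1,1)$, the continuous function $t\mapsto\io(1-u_1(t)^2)$ is positive on $[0,T]$. The lower bound on the kernel then gives $J(u_1^2)=1-J(1-u_1^2)\le1-2c_0$ in $Q$, for some $c_0>0$.

Where $u_1^2\ge1-c_0$, the weight of $|\xi|$ in \eqref{L1} is thus at least $c_0$. Where $u_1^2<1-c_0$, we have $|\xi|\le C(1+|f_0(u_2)|)|v|$. Indeed, either $u_2^2\le1-c_0/2$, and the local Lipschitz continuity of $f_0$ applies, or $|v|\ge c$. Therefore
\[
 \eps\ddt\io u_1^2|v|+c_0\|\xi\|_1\le Cm\|v\| .
\]
Integrating in time and recalling \eqref{JD}, we get
\begin{equation}\label{omega}
 \int_0^t\|\omega\|\le C\int_0^tm\|v\| .
\end{equation}

\step{Second estimate}
We divide \eqref{eq4} by $b(u_i)$ and take the difference:
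\[
 \eps y_t+A\zeta+\frac fb(u_1)-\frac fb(u_2)=\frac\omega{b(u_1)}+w_2\Big(\frac1{b(u_1)}-\frac1{b(u_2)}\Big).
\]
By \eqref{hpf}, $(f/b)'$ is bounded below. We test by $\psi\sgn v$, where $\psi:=J|y|\ge0$, and put $N^2:=(J|y|,|y|)\ge\|\psi\|^2$. Since $\eps A\psi=|y|-\psi$, inequality \eqref{Kato} leads to
\[
 \frac\eps2\ddt N^2+c\|v\|^2\le C\big(\|\omega\|+m\|v\|\big)N .
\]
As $N(0)=0$, we deduce from \eqref{omega} that
\[
 \sup_{[0,t]}N^2+\int_0^t\|v\|^2\le C\Big(\int_0^tm\|v\|\Big)^2\le C\int_0^tm^2\int_0^t\|v\|^2 .
\]
Hence $v=0$ on $[0,t]$ as soon as $C\int_0^tm^2<1$. The argument can be restarted with the same $C$, and finitely many steps cover $[0,T]$. Then $\omega=0$ by \eqref{omega}.
\end{proof}

\section{Energy equality for the nonviscous 4th order problem}\label{sec:energy}

\begin{theorem}\label{th:energy}
Assume \eqref{hpa}-\eqref{hpf} and \eqref{hpu0}, and let $\eps=0$. Then every weak solution of the 4th order problem satisfies
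\begin{equation}\label{en4}
 \cE_0(u(t))+\int_0^t\|\nabla w\|^2=\cE_0(u_0)\qquad\forall\,t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
Set $z:=\phi(u)$, $\tilde w:=w+\lambda u$ and $m:=1+\|\tilde w\|_V\in L^2(0,T)$. At almost every time we have $z\in W$ and $b(u)Az+f_0(u)=\tilde w$. We fix such a time.

\step{An $L^3$-estimate}
Let $\xi_k$ be the truncation of $f_0(u)$ at the levels $\pm k$. It is a nondecreasing Lipschitz function of $u$. As in \cite[Sec.~3]{CGGS}, testing by $\xi_k^5/b(u)$ and letting $k\to\infty$ gives
\begin{equation}\label{L6}
 \|f_0(u)\|_6+\|Az\|_6\le Cm .
\end{equation}
Thus $\mu_k:=\tilde w-\xi_k\in V$ tends to $b(u)Az$ in $L^6(\Omega)$. Since $\nabla z\cdot\nabla\xi_k\ge0$,
\[
 (Az,|\mu_k|\mu_k)=2\io|\mu_k|\nabla z\cdot\nabla\mu_k\le2m\|\mu_k\|_3\|\nabla z\|_6 .
\]
Letting $k\to\infty$ and using \eqref{GN}, we find $\|Az\|_3^2\le Cm(1+\|Az\|_3)^{1/2}$. Hence
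\begin{equation}\label{L3}
 \|Az\|_3\le Cm^{2/3}.
\end{equation}

\step{Chain rule}
Let $\hat u\in V$ have finite energy and the same mean as $u$. Put $v:=\hat u-u$ and $\zeta:=\phi(\hat u)-z$. Since $|\zeta-b(u)v|\le Cv^2$ and $F_0$ is convex,
\[
 \cE_0(\hat u)-\cE_0(u)\ge(w,v)+\frac12\|\nabla\zeta\|^2-C\io(1+|Az|)v^2 .
\]
We have $|v|\le2$ and $\|v\|^2\le C(v,\zeta)\le C\|v\|_{V'}\|\nabla\zeta\|$. By \eqref{L3} and \eqref{L6}, the last integral is therefore bounded by each of the quantities
\[
 C\big(m\|v\|_{V'}\|\nabla\zeta\|\big)^{2/3},\qquad Cm\big(\|v\|_{V'}\|\nabla\zeta\|\big)^{5/6}.
\]
Young's inequality gives, respectively,
\begin{align}
 \cE_0(\hat u)-\cE_0(u)&\ge-Cm\|v\|_{V'},\label{slope}\\
 \cE_0(\hat u)-\cE_0(u)&\ge(w,v)-Cm^{12/7}\|v\|_{V'}^{10/7}.\label{frechet}
\end{align}
Extended by $+\infty$, the functional $\cE_0$ is lower semicontinuous on the elements of $V'$ with mean $(u_0)_\Omega$. By \eqref{slope}, its global slope $\sup_{\hat u\ne u}(\cE_0(u)-\cE_0(\hat u))^+/\|u-\hat u\|_{V'}$ at $u(t)$ is at most $Cm(t)$.

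Now, the variation of a lower semicontinuous functional along an absolutely continuous curve is bounded by the integral of its global slope times the speed \cite[Thm.~1.2.5]{AGS}. We apply this to $u$, extended by reflection across $t=0$ and $t=T$. Since $m\|u_t\|_{V'}\in L^1(0,T)$, the function $\cE_0(u(\cdot))$ is absolutely continuous on $[0,T]$. Finally, we take $\hat u=u(t\pm h)$ in \eqref{frechet}, divide by $h$, and let $h\searrow0$. For a.e.~$t$ this gives $\ddt\cE_0(u)=\langle u_t,w\rangle=-\|\nabla w\|^2$.
\end{proof}

\section{Non-uniqueness for the nonviscous 4th order problem}\label{sec:non}

\begin{theorem}\label{th:non}
Let $\eps=0$. Let $f$ satisfy \eqref{hpf} and be of class $C^3$ near $0$, as is the case for \eqref{log}. Let $a_0$ satisfy \eqref{hpa}, and let $\eta\in(0,1)$. Then there is $a\in C^\infty(\RR)$, satisfying \eqref{hpa} and $\sup|a-a_0|\le\eta$, with the following property. For every $\Omega$ and $T$ there is a datum $u_0$ as in \eqref{hpu0}, smooth except at one point, for which the 4th order problem has two distinct weak solutions $(u_1,w_1)$ and $(u_2,w_2)$.

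Both solutions satisfy \eqref{en4}. For some $T_0\in(0,T]$ they also satisfy $|u_j|\le\eta$ in $(0,T_0)\times\Omega$ and
\begin{equation}\label{strong}
 u_j\in H^1(t,T_0;H)\cap L^2(t,T_0;H^4(\Omega))\qquad\forall\,t\in(0,T_0).
\end{equation}
\end{theorem}

The proof occupies the rest of the section. We first work in $\RR^3$ with $f=0$. There, $U(x/t^{1/4})$ solves $u_t=\Delta\cA(u)$ if and only if
\begin{equation}\label{profile}
 \Delta\cA(U)+\tfrac14\,y\cdot\nabla U=0 .
\end{equation}
We write $\dot H^1:=\{\psi\in L^6(\RR^3):\nabla\psi\in L^2(\RR^3)\}$, and $\cG:=(-\Delta)^{-1}$ for the Newtonian potential.

\subsection{A linear profile with a flat maximum}

Let $K$ be the Schwartz function on $\RR^3$ with Fourier transform $e^{-|\xi|^4}$. Let $Y\in C^\infty(\RR^3\setminus\{0\})$ be homogeneous of degree zero, and let $Z:=K*Y$. Then $Z(x/t^{1/4})=e^{-t\Delta^2}Y$, so $Z$ solves \eqref{profile} for $a\equiv1$. Splitting $Y$ by a cutoff at distance comparable to $|y|/2$ from $y$, we see that
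\begin{equation}\label{symbol}
 |D^jZ(y)|\le C_j(1+|y|)^{-j}\quad(j\ge0),\qquad Z(y)-Y(y)\to0\quad\text{as }|y|\to\infty .
\end{equation}

\begin{lemma}\label{le:flat}
For every small $\tau>0$ one can choose $Y$ so that $Z$ attains a global maximum $M>1$ at a point $y_0$, and the form $q(x):=-\frac12D^2Z(y_0)x\cdot x$ satisfies
\begin{equation}\label{flat}
 c\,(x_1^2+\tau^2|x|^2)\le q(x)\le C(x_1^2+\tau^2|x|^2),
\end{equation}
with $c,C$ independent of $\tau$.
\end{lemma}

\begin{proof}
Let $K_1$ be the one-dimensional analogue of $K$, and let $S(r):=2\int_0^rK_1$. Then $S(\pm\infty)=\pm1$ and $K_1'''=rK_1/4$. The second moment of $K_1$ vanishes, whence
\[
 \int_0^\infty r(1-S(r))\dd r=\int_0^\infty r^2K_1(r)\dd r=0 .
\]
Therefore $M_0:=\max S>1$, and the set of maximum points is compact. If $S''$ vanished at one of them, so would $S'$ and $S'''$, and the differential equation would give $K_1\equiv0$. So $S''<0$ at all maximum points, and consequently
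\begin{equation}\label{Ssecond}
 -S''\ge c-C(M_0-S)\quad\text{on }\RR .
\end{equation}
Let $m$ be a probability measure on the unit sphere with smooth density, invariant under rotations about $e_1$ and supported in $\{\tau/2\le|\nu-e_1|\le\tau\}$. Then $\int(\nu\cdot x)^2\dd m(\nu)$ is comparable to $x_1^2+\tau^2|x|^2$. We set
\[
 Y(x):=\int\sgn(x\cdot\nu)\dd m(\nu),\qquad\text{so that}\qquad Z(y)=\int S(y\cdot\nu)\dd m(\nu).
\]
The function $Y$ is smooth off the origin, being a spherical convolution with a smooth density, and $|Y|\le1$. If $S(r_0)=M_0$, then $Z(r_0e_1)\ge M_0-C\tau^4$, because $1-\nu_1\le\tau^2/2$ on the support of $m$. By \eqref{symbol}, for small $\tau$ the function $Z$ attains its maximum $M\ge M_0-C\tau^4>1$ at some $y_0$. Finally, by \eqref{Ssecond},
\[
 2q(x)=-\int S''(y_0\cdot\nu)(\nu\cdot x)^2\dd m\ge c\int(\nu\cdot x)^2\dd m-C(M_0-M)|x|^2 .
\]
This gives the lower bound in \eqref{flat}. The upper bound holds because $S''$ is bounded.
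\end{proof}

\subsection{A stable nucleus}

Fix $\gamma\in C^\infty(\RR)$ with $0\le\gamma'\le2$, $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[2,\infty)$. For $\kappa>0$ we set
\[
 g(r):=r+\kappa\gamma(r),\qquad\omega:=\Delta q .
\]
By \eqref{flat}, the constant $\omega$ is bounded below by a positive number independent of $\tau$.

\begin{lemma}\label{le:nucleus}
Given $\kappa_0>0$, there exist $\tau>0$, $\kappa\in(0,\kappa_0)$ and a smooth $\varphi\in\dot H^1$, tending to $0$ at infinity, such that $z_*:=\varphi-q$ satisfies
\begin{equation}\label{inner}
 -\Delta z_*=\omega g'(z_*)\ \text{ in }\RR^3,\qquad\max z_*>1 .
\end{equation}
Moreover, for some $c>0$,
\begin{equation}\label{stable}
 \ir\big(|\nabla\psi|^2-\omega g''(z_*)\psi^2\big)\ge c\ir|\nabla\psi|^2\qquad\forall\,\psi\in\dot H^1 .
\end{equation}
\end{lemma}

\begin{proof}
On $\dot H^1$ consider
\[
 I_\kappa(\varphi):=\frac12\ir|\nabla\varphi|^2-\kappa N(\varphi),\qquad N(\varphi):=\omega\ir\gamma(\varphi-q),
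\]
and let $e(\kappa):=\inf I_\kappa$. Take $\chi_0\in C_c^\infty(\RR^3)$ equal to $1$ on the unit ball. By \eqref{flat}, the set $\{q\le1,\ |x|\le1/\tau\}$ has measure at least $c\tau^{-2}$. Hence
\[
 I_\kappa(3\chi_0(\tau\,\cdot))\le C\tau^{-1}-c\kappa\tau^{-2}.
\]
We fix $\tau$ so small that $e<0$ on $(\kappa_0/2,\kappa_0)$. From now on, constants may depend on $\tau$.

Since $|\gamma^{(j)}(r-q)|\le C|r|^{6-j}$ for $j\le2$, the functional $N$ is of class $C^2$ on $L^6(\RR^3)$. The region $|x|>R$ contributes at most $CR^{-12}\|\varphi\|_6^6$ to $N(\varphi)$, and the region $|x|\le R$ at most $CR^3$. It follows that $N$ is sequentially weakly continuous on $\dot H^1$ and that $N(\varphi)\le C\|\varphi\|_6^{6/5}$. Thus $e(\kappa)$ is finite and attained. Being concave, $e$ has a second order expansion at almost every point. We choose such a point $\kappa\in(\kappa_0/2,\kappa_0)$ and a minimizer $\varphi$ of $I_\kappa$.

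We have $-\Delta\varphi=\kappa\omega\gamma'(\varphi-q)\in L^1\cap L^\infty$, so $\varphi$ is bounded. Then the right hand side has compact support, and $\varphi$ is smooth and tends to $0$ at infinity. Since $e(\kappa)<0$, we have $\max z_*>1$ and $\gamma'(z_*)\not\equiv0$. This proves \eqref{inner}.

The form in \eqref{stable} is $I_\kappa''(\varphi)$. It is nonnegative and is a compact perturbation of the Dirichlet integral. If \eqref{stable} fails, the form therefore vanishes at some $\psi\ne0$, and also at $|\psi|$. By the strong maximum principle we may take $\psi>0$, whence $N'(\varphi)\psi>0$. For any $L>0$, as $h\to0$,
\[
 e(\kappa+h)\le I_{\kappa+h}(\varphi+Lh\psi)=e(\kappa)-hN(\varphi)-Lh^2N'(\varphi)\psi+o(h^2).
\]
Adding the inequalities for $h$ and $-h$, we get $e''(\kappa)\le-2LN'(\varphi)\psi$ for all $L>0$. This is impossible.
\end{proof}

\subsection{Two self-similar solutions}

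With $g$ as in Lemma~\ref{le:nucleus} and $\ell>0$, define
\begin{equation}\label{asharp}
 a_\sharp\big(M+\ell^2g(r)\big):=g'(r)^{-2},\qquad r\in\RR .
\end{equation}
Then $a_\sharp$ is smooth, $1-4\kappa_0\le a_\sharp\le1$, and $a_\sharp=1$ outside a compact subset of $[M+\ell^2,\infty)$. In this subsection and the next, $\cA$, $b$ and $\phi$ refer to $a_\sharp$. By \eqref{calA}, the linearization of $\cA$ is
\begin{equation}\label{lin}
 \cA'(u)v=b(u)\big(-\Delta-\Pi(u)\big)\big(b(u)v\big),\qquad\Pi(u):=\frac{b'(u)}{b(u)^2}\Delta\phi(u).
\end{equation}

\begin{proposition}\label{pr:two}
For small $\ell$, equation \eqref{profile} has two smooth solutions $U_1=Z$ and $U_2$, such that $U_2-Z$ is a Schwartz function and $\sup U_2>M=\sup U_1$. Both satisfy $U_j\le M+\ell^2/2$ outside a ball $B_0$, and
\begin{equation}\label{stableU}
 \ir\Pi(U_j)\psi^2\le\ir|\nabla\psi|^2\qquad\forall\,\psi\in\dot H^1 .
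\end{equation}
\end{proposition}

\begin{proof}
Since $a_\sharp=1$ near the range of $Z$, the assertions on $U_1$ are clear.

\step{The linear problem}
For $\sigma\in L^2(\RR^3)$ supported in $\{|y-y_0|\le1\}$, define $\cT\sigma$ by
\[
 \widehat{\cT\sigma}(\xi):=|\xi|^2\int_0^1e^{-(1-t)|\xi|^4}t^{1/4}\hat\sigma(t^{1/4}\xi)\dd t .
\]
This is Duhamel's formula at time $1$ for $v_t+\Delta^2v=-\Delta\big(t^{-1/2}\sigma(x/t^{1/4})\big)$, $v(0)=0$. The solution $v$ is self-similar, and so
\begin{equation}\label{Teq}
 \big(\Delta^2-\tfrac14\,y\cdot\nabla\big)\cT\sigma=-\Delta\sigma .
\end{equation}
If $\sigma$ is smooth, $\cT\sigma$ is a Schwartz function, as one sees by splitting the integral at $t=1/2$.

Let $\cR:=\cT-\cG$. We have $|\hat\sigma|+|\nabla\hat\sigma|\le C\|\sigma\|_1$. For $|\xi|\ge1$ this gives
\[
 |t^{1/4}\hat\sigma(t^{1/4}\xi)-\hat\sigma(\xi)|\le C(1-t)|\xi|\,\|\sigma\|_1 .
\]
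Hence $|\widehat{\cR\sigma}(\xi)|\le C\|\sigma\|_1|\xi|^{-2}(1+|\xi|)^{-3}$ for all $\xi\ne0$, and
\begin{equation}\label{Rest}
 \|\cR\sigma\|_\infty+\|D^2\cR\sigma\|_2\le C\|\sigma\|_1 .
\end{equation}

Fix a closed ball $B'$ centered at $0$ outside which $\varphi\le1/4$, and a larger concentric open ball $B$. For $\varsigma\in L^2(B)$, extended by zero, put $\sigma(y):=\varsigma((y-y_0)/\ell)$. Then
\[
 \ell^{-2}(\cT\sigma)(y_0+\ell x)=\cG\varsigma(x)+\cR_\ell\varsigma(x),\qquad
 \cR_\ell\varsigma(x):=\ell^{-2}(\cR\sigma)(y_0+\ell x).
\]
Since $\|\sigma\|_1\le C\ell^3\|\varsigma\|_{L^2(B)}$, estimate \eqref{Rest} gives, for small $\ell$,
\begin{equation}\label{Rl}
 \|\cR_\ell\varsigma\|_{L^\infty(\RR^3)}+\|\cR_\ell\varsigma\|_{H^2(B)}\le C\ell\|\varsigma\|_{L^2(B)} .
\end{equation}
Also, $Z_\ell(x):=\ell^{-2}(Z(y_0+\ell x)-M)$ is nonpositive and tends to $-q$ in $H^2(B)$ as $\ell\to0$.

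\step{Fixed point argument}
If $z$ is close to $z_*$ in $H^2(B)$, then $z<1$ in $B\setminus B'$. Hence
\[
 \varsigma(z):=\frac{\Delta z}{g'(z)}-\Delta g(z)=-\kappa\Delta\gamma(z)-\Big(1-\frac1{g'(z)}\Big)\Delta z
\]
is supported in $B'$. The map $z\mapsto\varsigma(z)$ is of class $C^1$ with values in $L^2(B)$. We want to solve, in $H^2(B)$,
\begin{equation}\label{fix}
 \Psi(z):=g(z)-\cG\varsigma(z)=Z_\ell+\cR_\ell\varsigma(z).
\end{equation}
Note that $\Psi(z)=z+\cG\big((1-1/g'(z))\Delta z\big)$. By \eqref{inner}, $\Psi(z_*)=z_*-\varphi=-q$. With $\rho:=g'(z_*)$ and $\Pi_*:=\omega g''(z_*)$, we have
\[
 \Psi'(z_*)\psi=\psi+\cG\big(\rho^{-1}[(\rho-1)\Delta\psi-\Pi_*\psi]\big).
\]
Thus, for $k\in H^2(B)$, the equation $\Psi'(z_*)\psi=k$ holds if and only if $\psi=k+\chi|_B$, where $\chi\in\dot H^1$ solves
\[
 -\Delta\chi-\Pi_*\chi=\Pi_*k-(\rho-1)\Delta k\quad\text{in }\RR^3 .
\]
The right hand side lies in $L^2$ and is supported in $B'$. By \eqref{stable} there is exactly one such $\chi$, and it belongs to $H^2_{\rm loc}$. So $\Psi$ is a local diffeomorphism at $z_*$.

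By \eqref{Rl}, for small $\ell$ the map $z\mapsto\Psi^{-1}(Z_\ell+\cR_\ell\varsigma(z))$ is a contraction of a small ball around $z_*$. Its fixed point $z_\ell$ solves \eqref{fix}, and $z_\ell\to z_*$ in $H^2(B)$ as $\ell\to0$.

\step{Properties of the profile}
Let $\sigma$ correspond to $\varsigma(z_\ell)$, and set $U_2:=Z+\cT\sigma\in H^2_{\rm loc}$. By \eqref{fix},
\begin{equation}\label{Uin}
 U_2(y_0+\ell x)=M+\ell^2g(z_\ell(x))\qquad\text{for }x\in B.
\end{equation}
In particular, $\sup U_2>M$ for small $\ell$. Moreover, $\cG\varsigma(z_\ell)$ converges uniformly on $\RR^3$ to $\cG\varsigma(z_*)=\kappa\gamma(z_*)+\varphi$, which is at most $1/4$ outside $B'$. Since $Z_\ell\le0$, estimate \eqref{Rl} gives $U_2\le M+\ell^2/2$ outside $B_0:=y_0+\ell B'$.

It follows that $\cA(U_2)=-\Delta U_2-\sigma$ in all of $\RR^3$. Outside $B_0$ both sides equal $-\Delta U_2$. In $y_0+\ell B$ both equal $-\Delta z_\ell/g'(z_\ell)$, by \eqref{calA}, \eqref{asharp} and \eqref{Uin}. Together with \eqref{Teq}, this proves \eqref{profile}.

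Applying interior elliptic regularity alternately to \eqref{profile} and to the equation $-\Delta\phi(U_2)=\cA(U_2)/b(U_2)$, we see that $U_2$ is smooth. Then $\sigma$ is smooth and $U_2-Z$ is a Schwartz function. Finally, $\Pi(U_2)$ is supported in $B_0$, and
\[
 \ell^2\,\Pi(U_2)(y_0+\ell\,\cdot)=-\frac{g''(z_\ell)}{g'(z_\ell)}\Delta z_\ell\to\Pi_*\quad\text{in }L^2(B).
\]
So \eqref{stableU} follows, for small $\ell$, from \eqref{stable}, Sobolev's inequality and scaling.
\end{proof}

\subsection{Localization}

We now fix $\ell$, and restore the boundary conditions and the potential. Assume $0\in\Omega$, and let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$.

\begin{proposition}\label{pr:loc}
Let $U$ be either $U_1$ or $U_2$, and let $\hat f\in C^3(\RR)$. For some $T_0>0$ the problem
\[
 u_t+Aw=0,\qquad w=\cA(u)+\hat f(u),\qquad u(0)=\chi Y
\]
has a solution with $u\in H^1(0,T_0;V')\cap L^\infty(0,T_0;V)\cap L^2(0,T_0;W)$ and $w\in L^2(0,T_0;V)$. It satisfies \eqref{strong} and
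\begin{equation}\label{close}
 \|u(t)-\chi\,U(\cdot/t^{1/4})\|_\infty\le Ct^{1/8}.
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $T_0\le1$ is small and the constants do not depend on it.

\step{Approximate solution}
Let $u^s(t,x):=U(x/t^{1/4})$ and $r_1:=\Delta^2(\chi u^s)-\chi\Delta^2u^s$. The function $U$ satisfies \eqref{symbol}, so $r_1$ is bounded. Take $\chi_1\in C_c^\infty(\Omega)$ with integral $1$ and support disjoint from that of $\chi$. Set
\[
 \tu:=\chi u^s+\theta(t)\chi_1,\qquad\theta(t):=-\int_0^t\!\io r_1 .
\]
For $t\le T_0$ we have $\tu=u^s$ near $t^{1/4}B_0$, and $\tu\le M+\ell^2/2$ outside this ball. Hence the residual is
\[
 r:=\tu_t+A\cA(\tu)=r_1+\theta'\chi_1+\theta\Delta^2\chi_1 .
\]
It is bounded and has zero mean. Moreover, $\tu(t)\to\chi Y$ in $H$ as $t\to0$, and $|D^j\tu|\le C_j(|x|+t^{1/4})^{-j}$. In dimension three this gives
\begin{equation}\label{tuest}
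 \|\tu\|_V\le C,\qquad\|\tu\|_W\le Ct^{-1/8},\qquad\|\cA(\tu)\|_V\le Ct^{-3/8}.
\end{equation}
We look for $u=\tu+v$, with $v$ of zero mean. Setting $L:=\cA'(\tu)$ and $\cQ(v):=\cA(\tu+v)-\cA(\tu)-Lv$, we have to solve
\begin{equation}\label{veq}
 v_t+ALv=-r-A\cQ(v)-A\hat f(\tu+v),\qquad v(0)=0 .
\end{equation}

For functions of zero mean put $|v|_j:=\|A^{j/2}v\|$ and $n_v^2:=t^{-5/2}|v|_{-1}^2+|v|_4^2$. Let $\cX$ and $\cY$ be the Banach spaces of such functions on $(0,T_0)$ with the norms
\begin{align*}
 \|v\|_\cX^2&:=\sup_{(0,T_0)}\big(t^{-3/2}|v|_{-1}^2+|v|_2^2\big)+\int_0^{T_0}n_v^2,\\
 \|k\|_\cY^2&:=\int_0^{T_0}\big(t^{-1/2}|k|_{-1}^2+\|k\|^2\big).
\end{align*}
By interpolation,
\begin{equation}\label{interp}
 |v|_j\le t^{(2-j)/4}\|v\|_\cX\quad(-1\le j\le2),\qquad|v|_j\le t^{(4-j)/4}n_v\quad(-1\le j\le4).
\end{equation}
Agmon's inequality then gives
\begin{equation}\label{agmon}
 \|v(t)\|_\infty\le C|v|_1^{1/2}|v|_2^{1/2}\le Ct^{1/8}\|v\|_\cX .
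\end{equation}

\step{Linear estimate}
We claim that, for $k\in\cY$, the equation $v_t+ALv=k$ has a unique solution $v\in\cX$, and that $\|v\|_\cX\le C\|k\|_\cY$.

Let $\psi:=b(\tu)v$. The function $\Pi(\tu)=t^{-1/2}\Pi(U)(\cdot/t^{1/4})$ is supported where $\chi=1$. By \eqref{stableU} and scaling,
\[
 \io\Pi(\tu)\psi^2\le\|\nabla(\chi\psi)\|^2=\io\big(\chi^2|\nabla\psi|^2-\chi\Delta\chi\,\psi^2\big).
\]
In view of \eqref{lin}, this shows that $(Lv,v)\ge-C\|v\|^2$. Testing the equation by $t^{-3/2}A^{-1}v$ and using \eqref{interp}, we get
\begin{equation}\label{low}
 \ddt\big(t^{-3/2}|v|_{-1}^2\big)+t^{-5/2}|v|_{-1}^2\le Ct^{1/2}n_v^2+Ct^{-1/2}|k|_{-1}^2 .
\end{equation}
Next, $L=A$ near $\partial\Omega$, and the bounds on $D^j\tu$ give
\[
 \|ALv-a_\sharp(\tu)A^2v\|\le C\sum_{j=0}^3t^{(j-4)/4}|v|_j
 \le C\sum_{j=0}^3\big(t^{-5/4}|v|_{-1}\big)^{\frac{4-j}5}|v|_4^{\frac{j+1}5}.
\]
Testing by $A^2v$ and using Young's inequality, we obtain
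\begin{equation}\label{high}
 \ddt|v|_2^2+c|v|_4^2\le Ct^{-5/2}|v|_{-1}^2+C\|k\|^2 .
\end{equation}
We add a large multiple of \eqref{low} to \eqref{high}. For small $T_0$ the term containing $t^{1/2}n_v^2$ is absorbed, and integration in time gives the claimed bound. There is no contribution from $t=0$: the quantity $t^{-3/2}|v|_{-1}^2+|v|_2^2\le2tn_v^2$ tends to $0$ along a sequence of times. This also proves uniqueness.

For existence, we use a Galerkin scheme on $(t_0,T_0)$ with zero datum at $t_0$, based on the nonconstant eigenfunctions of $A$. Both tests are admissible in this scheme. The bound allows us to pass to the limit, and then to let $t_0\to0$.

\step{Nonlinear estimates}
Let $v_1,v_2$ lie in the unit ball of $\cX$, and let $d:=v_1-v_2$. By \eqref{agmon}, $\|v_i\|_\infty<\ell^2/2$ for small $T_0$. Hence $\cQ(v_i)$ is supported in $\varrho B_0$, where $\varrho:=t^{1/4}$. Writing $\check v(y):=v(\varrho y)$, we have $\cQ(v)(\varrho y)=\varrho^{-2}\cQ_U(\check v)(y)$ on $B_0$, where
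\[
 \cQ_U(\check v):=\cA(U+\check v)-\cA(U)-\cA'(U)\check v .
\]
By \eqref{interp},
\[
 \|\check v\|_{H^2(B_0)}\le C\varrho^{1/2}\|v\|_\cX,\qquad\|\check v\|_{H^4(B_0)}\le C\varrho^{5/2}n_v .
\]
On $B_0$, the space $H^2$ is an algebra, and we have the Moser inequalities
\[
 \|\psi_1\psi_2\|_{H^4}\le C\big(\|\psi_1\|_{H^2}\|\psi_2\|_{H^4}+\|\psi_1\|_{H^4}\|\psi_2\|_{H^2}\big),\quad
 \|\beta(\psi)\|_{H^4}\le C(1+\|\psi\|_{H^4}),
\]
the latter for smooth $\beta$ and $\psi$ bounded in $H^2$. Taylor's formula for $\cA=-b\,\Delta\phi$ therefore gives
\[
 \|\cQ_U(\check v_1)-\cQ_U(\check v_2)\|_{H^2}\le C\sum_{i=1}^2\big(\|\check v_i\|_{H^2}\|\check d\|_{H^4}+\|\check v_i\|_{H^4}\|\check d\|_{H^2}\big).
\]
Scaling back, we find that $k:=A(\cQ(v_1)-\cQ(v_2))$ satisfies
\[
 \|k\|+t^{-1/4}|k|_{-1}\le C\varrho^{-5/2}\|\cQ_U(\check v_1)-\cQ_U(\check v_2)\|_{H^2}
 \le Ct^{1/8}\big(n_d+(n_{v_1}+n_{v_2})\|d\|_\cX\big).
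\]
Thus $\|k\|_\cY\le CT_0^{1/8}\|d\|_\cX$.

As for the potential, \eqref{GN} and \eqref{tuest} bound the $W$-norms of $\hat f(\tu+v)$ and $\hat f'(\tu+v)$ by $Ct^{-1/8}$, for $v$ in the unit ball. Since $\int_0^{T_0}t^{-3/4}\dd t=4T_0^{1/4}$, we obtain
\[
 \|r+A\hat f(\tu)\|_\cY\le CT_0^{1/8},\qquad
 \|A\hat f(\tu+v_1)-A\hat f(\tu+v_2)\|_\cY\le CT_0^{1/8}\|d\|_\cX .
\]
For small $T_0$, the contraction principle now yields a solution of \eqref{veq} in the unit ball of $\cX$. The above bounds show that $Lv$, $\cQ(v)$ and $\hat f(u)$ belong to $L^2(0,T_0;W)$. With \eqref{tuest}, this gives the stated regularity. Finally, \eqref{close} follows from \eqref{agmon} and $|\theta(t)|\le Ct$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:non}}

Choose $a_1\in C^\infty(\RR)$ satisfying \eqref{hpa} and $\sup|a_1-a_0|\le\eta/2$, and equal to a constant $\bar a$ on an interval $[-r_0,r_0]$. We may assume that $r_0\le\eta$ and $f\in C^3([-r_0,r_0])$. We carry out the above construction with $4\kappa_0\sup a_1\le\eta/2$. Let $\Lambda\ge1+\max_j\|U_j\|_\infty$ be such that $a_\sharp=1$ outside $[-\Lambda,\Lambda]$, and set
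\[
 \alpha:=r_0/\Lambda,\qquad a(r):=a_1(r)\,a_\sharp(r/\alpha).
\]
Then $a$ is smooth, satisfies \eqref{hpa} and $\sup|a-a_0|\le\eta$, and does not depend on $\Omega$ or $T$.

After a translation, $0\in\Omega$. Take $\hat f\in C^3(\RR)$ with $\hat f(r)=f(\alpha r)/(\alpha\bar a)$ for $|r|\le\Lambda$. Let $(\hat u_j,\hat w_j)$ be the solution given by Proposition~\ref{pr:loc} for $U=U_j$. By \eqref{close}, $|\hat u_j|\le\Lambda$ for small times. Hence, for some $T_0\in(0,T]$, the pairs
\[
 u_j(t):=\alpha\,\hat u_j(\bar at),\qquad w_j(t):=\alpha\bar a\,\hat w_j(\bar at)
\]
are weak solutions on $(0,T_0)$ of the 4th order problem with coefficient $a$ and nonlinearity $f$. They satisfy $|u_j|\le r_0$ and \eqref{strong}. Their common initial datum $u_0=\alpha\chi Y$ is smooth off the origin. It satisfies \eqref{hpu0}, because $|u_0|\le r_0$ and $|\nabla u_0|\le C/|x|$. By \eqref{close} and Proposition~\ref{pr:two},
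\[
 \lim_{t\searrow0}\,\max_{\overline\Omega}u_1(t)=\alpha M<\alpha\sup U_2=\lim_{t\searrow0}\,\max_{\overline\Omega}u_2(t).
\]
So $u_1(t)\ne u_2(t)$ for all small $t>0$. We continue both solutions from $T_0$ to $T$ by \cite[Thm.~5.1]{SP}. By Theorem~\ref{th:energy}, both satisfy \eqref{en4}.\qed

\end{document}
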